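\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\dd}{\textup{d}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\PP{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Extreme statistics of L\'evy flights and other subordinate Brownian motions for every target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When many searchers look for a target, the search ends at the smallest of their first hitting times (FHTs). For L\'evy flights and other subordinate Brownian motions with jumps, the fastest of $N$ FHTs is known to be asymptotically exponential on the scale $1/N$ if the target is the closure of its interior. We remove this hypothesis. For every nonpolar Borel target away from the starting positions, we find the exact short-time density of one FHT, and from it the distribution and moments of the fastest FHTs. Their scale always lies between $1/N$ and $o(1/\sqrt N)$. We also determine which short-time laws occur. The density is always asymptotic to a Bernstein function that is not $O(t)$. Conversely, every such function vanishing at zero comes from a compact target, precisely when the Laplace exponent is unbounded and $O(\beta^{d/2})$. For an $\alpha$-stable flight in $\R^d$, the possible limit laws of the fastest FHT are exactly the Weibull laws with shape in $[1,1+\min\{1,d/\alpha\}]$. Finally, we treat general L\'evy processes, which may need several jumps to reach the target.
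\end{abstract}

\section{Introduction}

How soon does the first of many random searchers find a target that has no volume? Points on a line, membranes, and fractal boundaries are all targets of this kind. A searcher that moves by jumps does not land on such a target in one long jump, but it may land nearby and then find the target by many small moves.

Let $X=\{X(t)\}_{t\ge0}$ be the path of a searcher and let $U\subset\R^d$ be the target. The first hitting time (FHT) of one searcher and the extreme FHT of $N$ independent and identically distributed (iid) searchers are
\begin{align*}
\tau:=\inf\{t\ge0:X(t)\in U\},\qquad T_N:=\min\{\tau_1,\dots,\tau_N\}.
\end{align*}
Extreme FHTs set the timescale of many physical and biological processes \cite{schuss,survey}. For diffusion, $T_N$ decays only like $1/\ln N$ \cite{weiss}.

Jumps make the decay much faster. Suppose
\begin{align}\label{tc}
X(t)=B(S(t))+X(0),
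\end{align}
where $B$ is a Brownian motion and $S$ is a subordinator with L\'evy measure $\nu\ne0$. Lawley \cite{lawley} proved that if $U$ is nonempty and is the closure of its interior, and $X(0)$ has compact support disjoint from $U$, then
\begin{align}\label{old}
\P(\tau\le t)\sim\P(X(t)\in U)\sim\rho t\quad\text{as }t\to0+,\qquad \rho=\int_UJ(y)\,\dd y.
\end{align}
Here $J(y)$ is the rate of jumping from the initial position to $y$, and $f\sim g$ means $f/g\to1$. It follows that $\rho NT_N$ is asymptotically exponential. If $U$ has zero volume, then both $\rho$ and $\P(X(t)\in U)$ vanish, although $\tau$ may well be finite. The exact short-time law is known in one such case, a L\'evy flight searching for a point on the line \cite{kkpw,palyulin}.

In this paper, we solve the problem for every Borel target at a positive distance from the starting positions. Either $\tau=\infty$ almost surely, or $\tau$ has a density $f$ with
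\begin{align}\label{new}
f(t)\sim W(t):=\int_{\R^d}\E_z\big[J(X(\tau));\,\tau\le t\big]\,\dd z\quad\text{as }t\to0+,
\end{align}
where $\E_z$ refers to a searcher started at $z$. Thus $W(t)$ is the volume of the starting points from which $U$ is found by time $t$, weighted by $J$. For the targets in \eqref{old}, $W(0)=\rho$. The timescale $t_N$ of $T_N$ solves $N\int_0^{t_N}W=1$, and for every target,
\begin{align}\label{range}
c/N\le t_N=o(1/\sqrt N)\quad\text{as }N\to\infty.
\end{align}
For example, a L\'evy flight of index $\alpha$ and a regular fractal of dimension $D>d-\alpha$ give $t_N$ of order $N^{-\alpha/(\alpha+d-D)}$.

Formula \eqref{new} raises the question of which functions $W$ can occur. We prove that $f$ is always asymptotic to a Bernstein function $w$ with $w(t)/t\to\infty$. We then prove a converse: every such $w$ with $w(0)=0$ is produced by some compact target. The converse holds in dimensions $d\ge2$ for every process \eqref{tc} that is not compound Poisson, and we determine exactly when it holds for $d=1$. As a result, \eqref{range} cannot be improved, some targets have no limit law for $T_N$, and we obtain the complete list of limit laws for every L\'evy flight. We also prove a version of \eqref{new} for L\'evy processes that need not be symmetric and may need $n$ jumps to reach the target.

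Section~\ref{prelim} collects notation and classical facts. Section~\ref{math} states the results and section~\ref{examples} applies them. Section~\ref{discussion} describes earlier work and what remains open. The appendix contains the proofs.

\section{Preliminaries}\label{prelim}

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants, and $|A|$ for Lebesgue measure. Limits in $t$ are taken as $t\to0+$ unless stated otherwise.

\subsection{Subordinate Brownian motion}

In \eqref{tc}, $B$, $S$, and $X(0)$ are independent. The density of $B(s)$ is $g(s,z):=(4\pi s)^{-d/2}e^{-|z|^2/(4s)}$, and we set $g(0,z):=0$ for $z\ne0$. The subordinator satisfies $\E e^{-\beta S(t)}=e^{-t\Phi(\beta)}$ with
\begin{align*}
\Phi(\beta)=b\beta+\int_0^\infty(1-e^{-\beta s})\,\nu(\dd s),\qquad b\ge0.
\end{align*}
The process $X$ is compound Poisson if and only if $\Phi$ is bounded. It is a L\'evy flight if $\Phi(\beta)=K\beta^{\alpha/2}$ with $K>0$ and $\alpha\in(0,2)$. For $z\ne0$, the transition density, resolvent density, and jump density are
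\begin{align*}
p_t(z):=\E[g(S(t),z)],\quad u_\lambda(z):=\int_0^\infty e^{-\lambda t}p_t(z)\,\dd t,\quad j(z):=\int_0^\infty g(s,z)\,\nu(\dd s).
\end{align*}
All three are nonincreasing in $|z|$. If $\nu\ne0$, then $j$ is positive and continuous. We denote the transition semigroup by $\PP_t$.

Let $\sigma_r:=\inf\{t:|X(t)-X(0)|>r\}$. Doob's inequality for $B$ gives
\begin{align}\label{exit}
\P(\sigma_r\le t)\le2d\,\E\min\{1,S(t)/r^2\}\le4d\,t\,\Phi(r^{-2}).
\end{align}

\subsection{FHTs from a uniform start}

Let $X$ be any L\'evy process, and let $\tau_A:=\inf\{t\ge0:X(t)\in A\}$ for a Borel set $A$. The measure $\bP:=\int\P_z\,\dd z$, with integral $\bE$, is invariant under time shifts. Define the expected sausage volume and the $\lambda$-capacity,
\begin{align*}
V_A(t):=\bP(\tau_A\le t),\qquad\Cp_\lambda(A):=\lambda\,\bE[e^{-\lambda\tau_A}],
\end{align*}
and write $V:=V_U$. We call $A$ polar if $\bP(\tau_A<\infty)=0$. Let $U^*:=\{z:\P_z(\tau=0)=1\}$. Then $U\subset U^*\subset\overline U$, and $V(0)=|U^*|$ by Blumenthal's zero--one law.

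A set $E$ is $\eta$-periodic if $E+\eta\Z^d=E$. For such a set, we let $v_E(t)$ be the average of $\P_z(\tau_E\le t)$ over a period cell.

We use four classical facts.
\begin{itemize}
\item[(F1)] For Borel $U$, there are compact sets $A_i\subset U$ with $\tau_{A_i}\downarrow\tau$ $\bP$-almost everywhere. If closed sets $A_i$ decrease to $A$, then $\tau_{A_i}\uparrow\tau_A$ almost surely \cite[section I.10]{bg}.
\item[(F2)] If $X$ is symmetric, then the killed semigroup $\PP^U_t\varphi(z):=\E_z[\varphi(X(t));\tau>t]$ is symmetric with respect to Lebesgue measure. This is Hunt's switching identity (\cite[Theorem II.5]{bertoin} for closed $U$, and then (F1) for Borel $U$). In particular, for integrable $\varphi\ge0$,
\begin{align}\label{switch}
\int\varphi(x)\P_x(\tau\le t)\,\dd x=\bE[\varphi(X(t));\tau\le t].
\end{align}
\item[(F3)] If $X$ is as in \eqref{tc} with $\Phi$ unbounded, then semipolar sets are polar \cite[section VI.4]{bg}. Hence, for compact $A$, $\bP$-almost every path that hits $A$ returns to $A$ at a sequence of times strictly decreasing to $\tau_A$.
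\item[(F4)] In the setting of (F3), $1/\Cp_\lambda(A)\le\iint u_\lambda(x-y)\,\mu(\dd x)\mu(\dd y)$ for every probability measure $\mu$ on $A$ \cite[section 2.2]{fot}.
\end{itemize}

\subsection{Bernstein functions}

A Bernstein function \cite{ssv} has the form
\begin{align}\label{bern}
w(t)=c_0+c_1t+\int_0^\infty(1-e^{-\kappa t})\,\mathfrak m(\dd\kappa),\qquad c_0,c_1\ge0,
\end{align}
where $\int\min\{1,\kappa\}\,\mathfrak m(\dd\kappa)<\infty$. We call $w$ \emph{admissible} if $w(t)/t\to\infty$. Examples are $t^a$ for $a\in[0,1)$ and $t\ln(1+1/t)$. A function $G$ is regularly varying with index $\gamma$ if $G(zt)/G(t)\to z^\gamma$ for each $z>0$.

\section{General analysis}\label{math}

\subsection{Two preparatory propositions}

The first proposition concerns FHTs from a uniform start.

\begin{proposition}\label{concave}
Let $X$ be a L\'evy process and $A$ a Borel set.
\begin{itemize}
\item[(a)] If $\psi\ge0$ and $\Psi(t):=\bE[\psi(X(\tau_A));\tau_A\le t]$ is finite for some $t>0$, then $\Psi$ is finite, continuous, nondecreasing, and concave on $[0,\infty)$.
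\item[(b)] If $A$ is bounded, then $V_A$ is finite and
\begin{align}\label{local}
\bP(\tau_A\le t,\ \tau_A<\sigma_r)\ge\big(1-\P(\sigma_r\le t)\big)V_A(t).
\end{align}
\end{itemize}
Both parts also hold for periodic sets, with $\bP$ replaced by a uniform start in a period cell.
\end{proposition}

Since $\Cp_{1/t}(A)=t^{-1}\int_0^\infty e^{-s}V_A(ts)\,\dd s$, concavity gives
\begin{align}\label{cap}
e^{-1}V_A(t)\le t\Cp_{1/t}(A)\le2V_A(t).
\end{align}

The second proposition passes from one searcher to many. Let $T_{k,N}$ be the $k$th smallest of $N$ iid copies of $\tau$. Let $\Gamma_k$ be a sum of $k$ independent unit rate exponential random variables, and let $\to_\dd$ denote convergence in distribution.

\begin{proposition}\label{extreme}
Suppose $\P(\tau\le t)\sim G(t)$, where $G$ is continuous on $[0,\infty)$, $G(t)/t$ is positive and nondecreasing, and $G(t)/t^q$ is nonincreasing for some $q\ge1$. Define $t_N$ by $NG(t_N)=1$. Fix $k\ge1$ and $m>0$, and let $N\to\infty$.
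\begin{itemize}
\item[(a)] $NG(T_{k,N})\to_\dd\Gamma_k$.
\item[(b)] If $\E[T_N]<\infty$ for some $N$, then
$\E[(T_{k,N})^m]\sim\E[(G^{-1}(\Gamma_k/N))^m]\asymp t_N^m$.
Without this assumption, the same holds for $\min\{T_{k,N},1\}$.
\item[(c)] Some affine rescaling of $T_N$ has a nondegenerate limit law if and only if $G$ is regularly varying. If the index is $\gamma$, then $T_{k,N}/t_N\to_\dd\Gamma_k^{1/\gamma}$, and the moments in (b) are asymptotic to $t_N^m\Gamma(k+m/\gamma)/\Gamma(k)$.
\end{itemize}
\end{proposition}

The law of $\Gamma_1^{1/\gamma}$ is the Weibull law with shape $\gamma$. Proposition~\ref{extreme} is standard extreme value theory, and the case $G(t)=At^\gamma$ is in \cite{madrid}. We need the general form because our $G$ may not be regularly varying.

\subsection{Subordinate Brownian motion}\label{sb}

Let $X$ be as in \eqref{tc} with $\nu\ne0$, and let $X(0)$ have law $\mu_0$ with support $U_0$. Let $U$ be any Borel set with
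\begin{align*}
\delta:=\dist(U_0,U)>0.
\end{align*}
Neither $U$ nor $U_0$ needs to be bounded. Define
\begin{align*}
J(y):=\E[j(y-X(0))],\quad W(t):=\bE[J(X(\tau));\tau\le t],\quad G(t):=\int_0^tW(s)\,\dd s.
\end{align*}

\begin{theorem}\label{key}
If $U$ is polar, then $\tau=\infty$ almost surely. Otherwise, the following hold.
\begin{itemize}
\item[(i)] The law of $\tau$ has a density $f$ on $[0,\infty)$, and
\begin{align*}
f(t)=W(t)+O(t),\qquad W(t)/t\to\infty,
\end{align*}
where the implied constant depends only on $d$, $\Phi$, and $\delta$. Hence $f(t)\sim W(t)$ and $\P(\tau\le t)\sim G(t)$. If $U$ is bounded, then
\begin{align*}
f(t)=(1+O(t))W(t),\qquad\P(\tau\le t)\asymp tV(t)\asymp t^2\Cp_{1/t}(U).
\end{align*}
\item[(ii)] The function $W$ is nondecreasing and concave, with $W(0)=\rho:=\int_{U^*}J$. Moreover, $f\sim w$ for some admissible Bernstein function $w$.
\item[(iii)] Proposition~\ref{extreme} applies with $q=2$, and
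\begin{align*}
1/(Nt_N)\to\rho\in[0,\infty),\qquad\sqrt N\,t_N\to0.
\end{align*}
If $\E[T_N]<\infty$ for some $N$, then $\frac\pi4-o(1)\le\E[T_N]/t_N\le1+o(1)$.
\end{itemize}
\end{theorem}

Several comments are in order. First, if $U$ is closed with positive volume, then $U^*=U$ and $G(t)\sim\rho t$, so Theorem~\ref{key} contains the main theorem of \cite{lawley}. Second, Lemma~\ref{kernel} below gives $\P(X(t)\in U)=t\int_UJ+O(t^2)$. Thus, for nonpolar $U$, the relation $\P(\tau\le t)\sim\P(X(t)\in U)$ holds exactly when $|U|>0$ and $|U^*\setminus U|=0$. Third, for bounded targets the order of $T_N$ depends only on capacity, through $Nt_N^2\Cp_{1/t_N}(U)\asymp1$. Finally, $T_N$ has a limit law if and only if $W$ is regularly varying, and this law is then Weibull with shape in $[1,2]$.

\subsection{Which short-time laws occur}

The next theorem is the converse of Theorem~\ref{key}(ii) for targets of zero volume. Fix $X$ as in section~\ref{sb}, with $U_0\ne\R^d$.

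\begin{theorem}\label{converse}
The following are equivalent.
\begin{itemize}
\item[(a)] $\Phi$ is unbounded and $\Phi(\beta)=O(\beta^{d/2})$ as $\beta\to\infty$.
\item[(b)] For every admissible Bernstein function $w$ with $w(0)=0$, there is a compact target $U$, disjoint from $U_0$, for which $f(t)\sim w(t)$.
\end{itemize}
When (a) holds, $U$ has zero volume and can be placed in any open ball disjoint from $U_0$.
\end{theorem}

Every Laplace exponent is $O(\beta)$, so the growth condition in (a) is automatic if $d\ge2$. For $w(t)=\sum_ic_i(1-e^{-t/c_i})$ with rapidly decreasing $c_i$, the ratio $w(t)/t$ diverges as slowly as we please. Hence the bound $t_N=o(1/\sqrt N)$ is optimal for each process satisfying (a).

\begin{corollary}\label{shapes}
For a L\'evy flight of index $\alpha\in(0,2)$ in $\R^d$, the nondegenerate limit laws of $T_N$, over all targets in section~\ref{sb}, are exactly the Weibull laws with shape
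\begin{align*}
1\le\gamma\le1+\min\{1,d/\alpha\},
\end{align*}
up to affine changes. Each is attained by a compact target.
\end{corollary}

\subsection{General L\'evy processes}\label{gl}

Now let $X$ be any L\'evy process in $\R^d$, with L\'evy measure $\Pi$ and initial law $\mu_0$ with support $U_0$. Let $\Pi_\eps$ be the restriction of $\Pi$ to $\{|z|>\eps\}$. Let $\Sigma_n$ be the set of sums $x+z_1+\dots+z_i$ with $x\in U_0$, $z_1,\dots,z_i\in\operatorname{supp}\Pi$, and $0\le i\le n$.

Suppose that $U$ is Borel and $\dist(U,\Sigma_{n-1})>2\delta_0>0$ for some $n\ge1$, so that fewer than $n$ jumps cannot reach $U$. Let $\mathcal O$ be the open $\delta_0$-neighborhood of $U$. On $\mathcal O$, the measure $\mu_0*\Pi^{*n}$ agrees with the finite measure $\mu_0*\Pi_\eps^{*n}$ for every $\eps<\delta_0$. Assume that it has a density $J_n$ there.

\begin{theorem}\label{levy}
Under these assumptions,
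\begin{align}\label{fat}
\P(\tau\le t)=\frac{t^n}{n!}\int_{U^*}J_n(y)\,\dd y+o(t^n).
\end{align}
Suppose also that $U$ is bounded and nonpolar, $J_n$ is continuous on $\mathcal O$, and $\mu_0*\Pi_\eps$ has a bounded density for each $\eps>0$. Then
\begin{align}\label{thin}
\P(\tau\le t)=G_n(t)+o(t^nV(t)),\quad G_n(t):=\frac1{n!}\bE[(t-\tau)^nJ_n(X(\tau));\tau\le t].
\end{align}
If in addition $J_n>0$ on $\overline U$, then $\P(\tau\le t)\sim G_n(t)\asymp t^nV(t)$ and Proposition~\ref{extreme} applies with $q=n+1$. Any limit law of $T_N$ is then Weibull with shape in $[n,n+1]$.
\end{theorem}

The smoothness may come from either the jumps or the initial law. In particular, if $\mu_0$ has a bounded continuous density, then all the density assumptions hold for every L\'evy process.

Some smoothness is necessary. Let $X$ be $B$ plus jumps of size $2$ at rate one, with $d=1$, $X(0)=0$, and $U=\{2\}$. After a single jump at time $st$, the target is hit by time $t$ exactly when $B$ has a zero in $[st,t]$. By the arcsine law, $\P(\tau\le t)\sim t\int_0^1\frac2\pi\arccos\sqrt s\,\dd s=t/2$, whereas $\Pi(U)=1$.

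\section{Examples}\label{examples}

\subsection{A point or a hyperplane}\label{point}

Let $d=1$, $X(0)=0$, and $U=\{L\}$ with $L>0$. A hyperplane in $\R^d$ reduces to this case by projection. Suppose $u_\lambda(0)=\pi^{-1}\int_0^\infty(\lambda+\Phi(\xi^2))^{-1}\dd\xi$ is finite. Then $\E_z[e^{-\lambda\tau}]=u_\lambda(z-L)/u_\lambda(0)$ \cite[section II.5]{bertoin}, so
\begin{align*}
W(t)=j(L)V(t),\qquad\int_0^\infty e^{-\lambda t}\,\dd V(t)=\frac1{\lambda u_\lambda(0)}.
\end{align*}
For a L\'evy flight with $\alpha\in(1,2)$, this gives
\begin{align}\label{vpoint}
V(t)=\frac{\alpha\sin(\pi/\alpha)}{\Gamma(1+1/\alpha)}(Kt)^{1/\alpha},
\end{align}
which recovers the known $t^{1/\alpha}$ behavior of the density \cite{kkpw,palyulin}. The limit law of $T_N$ is Weibull with shape $1+1/\alpha$.

If instead $S$ is any subordinator with drift $b>0$ and $\nu\ne0$, then $u_\lambda(0)\sim(4b\lambda)^{-1/2}$ as $\lambda\to\infty$. Karamata's Tauberian theorem yields
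\begin{align*}
\P(\tau\le t)\sim\tfrac83j(L)\sqrt{b/\pi}\;t^{3/2}.
\end{align*}
Thus adding such jumps to diffusion, at any rate, changes the order of $T_N$ from $1/\ln N$ to $N^{-2/3}$.

\subsection{Surfaces and fractals}

Let $X$ be a L\'evy flight. Suppose $U$ is compact and carries a probability measure $\mu$ that gives mass $\asymp r^D$ to each ball of radius $r\le1$ centered in $U$, where $d-\alpha<D\le d$.

Cover $U$ by $O(r^{-D})$ balls of radius $r=t^{1/\alpha}$. By scaling, each has sausage volume $Cr^d$ at time $t$, so $V(t)\le Ct^{(d-D)/\alpha}$. In the other direction, $\int g(s,x-y)\,\mu(\dd y)\le Cs^{(D-d)/2}$, and hence $\int p_t(x-y)\,\mu(\dd y)\le Ct^{(D-d)/\alpha}$. Then (F4) gives $\Cp_\lambda(U)\ge c\lambda^{1-(d-D)/\alpha}$. By \eqref{cap} and Theorem~\ref{key},
\begin{align*}
\P(\tau\le t)\asymp t^{1+(d-D)/\alpha},\qquad t_N\asymp N^{-\alpha/(\alpha+d-D)}.
\end{align*}
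When $D<d$, a larger $\alpha$ therefore gives a faster extreme search for large $N$.

\subsection{A target with no limit law}

Let $w(t):=\sum_{i\ge1}(1-e^{-(i!)^2t})/i!$, which is admissible. For fixed $z>0$, we have $w(z/(i!)^2)\sim(1-e^{-z})/i!$ as $i\to\infty$, so $w$ is not regularly varying. Under condition (a) of Theorem~\ref{converse}, there is therefore a compact target for which no affine rescaling of $T_N$ has a nondegenerate limit. Parts (a) and (b) of Proposition~\ref{extreme} still describe $T_N$.

\subsection{Truncated L\'evy flights}

Take a one-dimensional L\'evy flight with $\alpha\in(1,2)$ and delete all jumps longer than $R$. Let $X(0)=0$ and $U=\{L\}$ with $(n-1)R<L<nR$. Then $J_n$ is the $n$-fold convolution of $j1_{[-R,R]}$, which is positive and continuous near $L$. By \eqref{compare} below, deleting the long jumps changes \eqref{vpoint} only by a factor $1+O(t)$. Theorem~\ref{levy} gives
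\begin{align*}
\P(\tau\le t)\sim J_n(L)\frac{\alpha\sin(\pi/\alpha)K^{1/\alpha}}{\Gamma(n+1+1/\alpha)}\,t^{n+1/\alpha}.
\end{align*}

\section{Discussion}\label{discussion}

We have extended the theorem of Lawley \cite{lawley} from targets that are the closure of their interior to all targets, and we have identified the resulting short-time laws. The exponential limit in \cite{lawley} is the endpoint $\gamma=1$ of an interval of Weibull limits.

The function $V$ and the law of $(\tau,X(\tau))$ under $\bP$ go back to Spitzer \cite{spitzer} and Port and Stone \cite{port}, who studied large times. The exact formula \eqref{identity} from which we start is a form of the classical last exit decomposition. Related capacity arguments bound FHT distributions for Brownian motion on manifolds \cite{gsc}. Li and Lou \cite{lilou} recently used them to obtain logarithmic short-time asymptotics for arbitrary targets under sub-Gaussian heat kernel bounds, a setting that excludes the processes in section~\ref{sb}. The growth of $V$ at short times is closely related to spectral heat content \cite{gps}, and the exponent $(d-D)/\alpha$ appears in the work of Park and Xiao \cite{parkxiao} on fractal drums.

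The relation $p_t\sim tj$ and the method of separating long and short jumps are due to L\'eandre \cite{leandre}. The role of the minimal number of jumps is known for transition densities \cite{picard} and for extreme FHTs on networks \cite{survey}.

The proof of Theorem~\ref{converse} builds on the ``crushed ice'' effect, in which many tiny obstacles act like a constant killing rate \cite{rauch}. Versions for the fractional Laplacian are in \cite{caffarelli}, and general potentials are approximated by obstacles in \cite{dalmaso}. That a spectral gap makes FHTs nearly exponential is also a familiar principle \cite{aldous}. What we add is the construction of one compact set with prescribed behavior at all short times simultaneously.

Two questions remain. When $d=1$ and $\Phi(\beta)$ is not $O(\sqrt\beta)$, we show that some admissible functions do not occur and we list the limit laws for L\'evy flights, but we do not describe the exact class of densities. We also keep the assumption that searchers start away from the target. Without it the lower bound in \eqref{range} can fail, as it does for diffusion \cite{weiss,madrid}.

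\section{Appendix}

Constants $c,C>0$ may change from line to line, and $\vartheta$ denotes the time shift.

\begin{proof}[Proof of Proposition~\ref{concave}]
Let $a\ge0$ and $0\le s<t$. On $\{a+s<\tau_A\le a+t\}$, the path shifted by $a$ first hits $A$ during $(s,t]$, and it does so at the same point. Invariance of $\bP$ gives $\Psi(a+t)-\Psi(a+s)\le\Psi(t)-\Psi(s)$. Since $\Psi$ is nondecreasing and right-continuous, (a) follows.

For (b), cut the path at its successive displacements by more than one. Each piece starts from Lebesgue measure and can hit $A$ only if it starts within distance one of $A$. The number of pieces by time $t$ has finite mean, so $V_A(t)<\infty$. Next, $\sigma_r$ and $X(\sigma_r)-X(0)$ do not depend on $X(0)$. The strong Markov property therefore gives
\begin{align*}
\bP(\sigma_r\le\tau_A\le t)\le\bP(\sigma_r\le t,\ \tau_A\circ\vartheta_{\sigma_r}\le t)=\P(\sigma_r\le t)V_A(t).
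\end{align*}
The same arguments work on a torus.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extreme}]
Let $F(t):=\P(\tau\le t)$ and $g_N(z):=NG(zt_N)$, which lies between $z$ and $z^q$. The event $T_{k,N}>t$ says that a binomial random variable with parameters $N$ and $F(t)$ is less than $k$. Poisson approximation gives (a), and also
\begin{align}\label{pois}
\P(T_{k,N}>zt_N)-\P(\Gamma_k>g_N(z))\to0\quad\text{for each }z>0.
\end{align}

Choose $t_0\le1$ with $F\ge G/2$ on $[0,t_0]$. For $1\le z\le t_0/t_N$, Chernoff's bound shows that both probabilities in \eqref{pois} are at most $Ce^{-z/4}$. For $t\ge t_0$, we have $\P(T_{k,N}>t)\le N^k(1-F(t))^{N-k}$. If $\E[T_{N_0}]<\infty$, then $(1-F(t))^{N_0}\le C/t$, so $\int_{t_0}^\infty t^{m-1}\P(T_{k,N}>t)\,\dd t$ is exponentially small in $N$. The integral over $[t_0,1]$ is exponentially small in any case. Since $t_N\ge c/N$, multiplying \eqref{pois} by $mz^{m-1}$ and integrating proves (b).

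If $G$ is regularly varying, then $g_N(z)\to z^\gamma$, which gives the limits in (c). Conversely, the functions $g_N$ are locally equicontinuous, and each subsequential limit $\bar g$ is strictly increasing with $\bar g(0)=0$ and $\bar g(1)=1$. If a rescaling of $T_N$ has a nondegenerate limit, then the convergence of types theorem shows that the laws with tails $e^{-\bar g}$ differ only by affine maps. The normalizations at $0$ and $1$ force them to coincide. Hence $NG(zt_N)$ converges for every $z$, and $G$ is regularly varying by \cite[section VIII.8, Lemma 3]{feller}.
\end{proof}

To handle unbounded targets, let
\begin{align*}
\|\varphi\|_\delta:=\sum_Q\sup\{|\varphi(z)|:z\in Q,\ |z|\ge\delta\},
\end{align*}
where $Q$ ranges over the closed unit cubes with integer vertices. Since $\bP(\tau\le t,X(\tau)\in x+Q)\le V_{[0,1]^d}(t)$, we have
\begin{align}\label{amalgam}
\bE\big[|\varphi(X(\tau)-x)|;\tau\le t\big]\le V_{[0,1]^d}(t)\,\|\varphi\|_\delta\quad\text{if }\dist(x,U)\ge\delta.
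\end{align}

\begin{lemma}\label{kernel}
For $z\ne0$, the map $t\mapsto p_t(z)$ is smooth on $[0,\infty)$, with $p_0(z)=0$ and $\partial_tp_0(z)=j(z)$. Moreover, $\sup_{t\ge0}\|\partial_t^ip_t\|_\delta<\infty$ for all $i\ge0$ and $\delta>0$.
\end{lemma}

\begin{proof}
We have $|\partial_s^ig(s,z)|\le C_is^{-i}g(2s,z)$. Also, $\|g(2s,\cdot)\|_\delta$ is at most $C$ for $s\ge1$ and at most $Ce^{-c/s}$ for $s\le1$. Thus $\sup_s\|\partial_s^ig(s,\cdot)\|_\delta<\infty$ for every $i$, and all these derivatives vanish at $s=0$. The generator of $S$ is
\begin{align*}
\mathcal A\varphi(s)=b\varphi'(s)+\int_0^\infty(\varphi(s+s')-\varphi(s))\,\nu(\dd s').
\end{align*}
It commutes with $\partial_s$. Since $\int\min\{1,s'\}\,\nu(\dd s')<\infty$, Minkowski's inequality gives $\sup_s\|\mathcal A^ig(s,\cdot)\|_\delta<\infty$. By Dynkin's formula, $\partial_t^ip_t(z)=\E[\mathcal A^ig(S(t),z)]$. Finally, $\mathcal Ag(0,z)=j(z)$.
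\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
\emph{Step 1: an exact formula.} We claim that for every $x\notin\overline U$,
\begin{align}\label{identity}
\P_x(\tau\le t)=\bE[p_{t-\tau}(X(\tau)-x);\tau\le t].
\end{align}
By the strong Markov property, the right side of \eqref{switch} is $\bE[\PP_{t-\tau}\varphi(X(\tau));\tau\le t]$.

If $\Phi$ is unbounded, then $p_\eps$ is a probability density. Taking $\varphi=p_\eps(\cdot-x)$ gives
\begin{align*}
\P_x(\tau\circ\vartheta_\eps\le t)=\bE[p_{t-\tau+\eps}(X(\tau)-x);\tau\le t].
\end{align*}
The left side is within $\P_x(\tau\le\eps)$ of $\P_x(\tau\le t+\eps)$. The integrand on the right is dominated by $\int_0^{t+1}|\partial_sp_s(X(\tau)-x)|\,\dd s$, which is integrable by \eqref{amalgam} and Lemma~\ref{kernel}. Letting $\eps\to0$ gives \eqref{identity}.

If $\Phi$ is bounded, then taking $\varphi$ supported off $\overline U$ gives \eqref{identity} for almost every $x\notin\overline U$. The right side is continuous in $x$ by dominated convergence. The left side equals $\int_0^te^{-s\|j\|_1}\int j(z-x)\P_z(\tau\le t-s)\,\dd z\,\dd s$ by conditioning on the first jump, so it is also continuous. This proves the claim, and with it the assertion about polar targets.

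\emph{Step 2: the density.} Since $p_0=0$ off the origin, \eqref{identity} and Fubini's theorem show that $\tau$ has the density
\begin{align*}
f(t)=\int\bE[(\partial_tp)_{t-\tau}(X(\tau)-x);\tau\le t]\,\mu_0(\dd x).
\end{align*}
Now $|(\partial_tp)_{t-\tau}-j|\le\int_0^t|\partial_s^2p_s|\,\dd s$. By \eqref{amalgam} and Lemma~\ref{kernel}, $W$ is finite and $|f(t)-W(t)|\le Ct$ for $t\le1$, with $C=C(d,\Phi,\delta)$. If $U$ is bounded, then the pointwise bound on $\partial_s^2p_s$ gives $|f-W|\le CtV(t)$. In that case $J\asymp1$ on $\overline U$, so $W\asymp V$. Proposition~\ref{concave} shows that $W$ is concave, and therefore $tW(t)/2\le G(t)\le tW(t)$. Clearly $W(0)=\rho$.

\emph{Step 3: $W(t)/t\to\infty$.} If $\Phi$ is bounded, then every position reached by a jump has a density. A nonpolar set then has positive volume, so $\rho>0$.

If $\Phi$ is unbounded, use (F1) to choose a nonpolar compact set $A\subset U$. On $\{\tau_A<\sigma_1\}$, the point $X(\tau)$ is within distance $2$ of $A$, where $J$ is bounded below. By \eqref{exit} and \eqref{local},
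\begin{align}\label{lower}
W(t)\ge cV_A(t)\quad\text{for small }t.
\end{align}
Count the intervals $[i/n,(i+1)/n]\subset[0,1]$ during which $A$ is visited. This count has $\bP$-integral $nV_A(1/n)$. By (F3), it tends to infinity with $n$ on $\{\tau_A<1\}$, which has positive measure. Fatou's lemma and concavity give $V_A(t)/t\to\infty$. Together with \eqref{cap}, this completes (i).

\emph{Step 4: the Bernstein function.} If $\rho>0$, take $w\equiv\rho$. Otherwise $|U^*|=0$, and by (F2), $\PP_t^U$ is a strongly continuous symmetric contraction semigroup on $L^2(\R^d)$. Let $\chi\ge0$ be smooth, zero near the origin, and equal to one on $\{|z|\ge\delta\}$. For $x\in U_0$ and $s>0$, put $\varphi(y)=\varphi_{x,s}(y):=\chi(y-x)g(s,y-x)^{1/2}$. Direct differentiation shows that $\|\varphi\|_{H^2}^2\le C\min\{1,s\}$. By the spectral theorem,
\begin{align*}
w(t):=\iint\langle\varphi,\varphi-\PP_t^U\varphi\rangle\,\mu_0(\dd x)\,\nu(\dd s)
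\end{align*}
is a Bernstein function. Also, $W(t)=\iint\bE[\varphi(X(\tau))^2;\tau\le t]\,\mu_0(\dd x)\,\nu(\dd s)$.

Let $\Delta:=\sup_{t'\le t}|\varphi(X(t'))-\varphi(X(0))|$. The generator $\mathcal L$ of $X$ satisfies $\|\mathcal L\varphi\|_2\le C\|\varphi\|_{H^2}$, so
\begin{align*}
\bE|\varphi(X(t))-\varphi(X(0))|^2=2\langle\varphi,\varphi-\PP_t\varphi\rangle\le Ct\|\varphi\|_{H^2}^2.
\end{align*}
Further, $\bE(\int_0^t|\mathcal L\varphi(X(t'))|\,\dd t')^2\le t^2\|\mathcal L\varphi\|_2^2$. Doob's inequality for the martingale $\varphi(X(t))-\varphi(X(0))-\int_0^t\mathcal L\varphi(X(t'))\,\dd t'$ then gives $\bE\Delta^2\le Ct\|\varphi\|_{H^2}^2$ for $t\le1$. Now
\begin{align*}
\langle\varphi,\varphi-\PP^U_t\varphi\rangle=\tfrac12\bE|\varphi(X(t))-\varphi(X(0))|^2+\bE[\varphi(X(0))\varphi(X(t));\tau\le t].
\end{align*}
On $\{\tau\le t\}$, we have $|\varphi(X(0))\varphi(X(t))-\varphi(X(\tau))^2|\le3\varphi(X(\tau))\Delta+2\Delta^2$. Integrating and applying the Cauchy--Schwarz inequality yields $|w-W|\le C\sqrt{tW}+Ct$. By Step 3, this is $o(W)$, which proves (ii).

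\emph{Step 5: extreme FHTs.} We have $G(t)=t\int_0^1W(ts)\,\dd s$, where $W$ is nondecreasing and $W(t)/t$ is nonincreasing. Hence Proposition~\ref{extreme} applies with $q=2$. The limits for $t_N$ follow from $G(t)/t\to\rho$ and $G(t)/t^2\to\infty$.

The function $G$ is convex. The function $\sqrt G$ is concave, because $W(t)^2\ge2\int_0^tWW'\ge2W'(t)G(t)$. So $G^{-1}(s)$ is concave and $G^{-1}(s^2)$ is convex. Since $\E\sqrt{\Gamma_1}=\sqrt\pi/2$, Jensen's inequality gives
\begin{align*}
\tfrac\pi4t_N\le G^{-1}\big(\tfrac\pi{4N}\big)\le\E[G^{-1}(\Gamma_1/N)]\le t_N.
\end{align*}
Proposition~\ref{extreme}(b) completes the proof.
\end{proof}

The proof of Theorem~\ref{converse} uses two lemmas. The first builds a periodic set that acts like the killing rate $\kappa$, with an error that is controlled down to $t=0$.

\begin{lemma}\label{ice}
Assume condition (a) of Theorem~\ref{converse}. Let $w$ be admissible with $w(0)=0$, and let $\kappa>0$. For every sufficiently large integer $1/\eta$, there is a closed $\eta$-periodic set $E$ with
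\begin{align*}
v_E(t)=o(w(t)),\qquad|v_E(t)-(1-e^{-\kappa t})|\le w(t)\quad\text{for all }t\in(0,1].
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: small cubes.} The function $u_\lambda$ has integral $1/\lambda$ and is finite off the origin. Its Fourier transform $(\lambda+\Phi(|\xi|^2))^{-1}$ is positive and, by (a), not integrable. Hence $u_\lambda(0+)=\infty$. Let $a_\lambda(r)$ be the average of $u_\lambda$ over $[-r/2,r/2]^d$. Then $a_1$ is continuous, and $a_1(r)\to\infty$ and $r^da_1(r)\to0$ as $r\to0$.

Let $Q$ be a cube of side $r$. Since $u_\lambda$ is a mixture of centered Gaussians, the average of $u_\lambda(\cdot-y)$ over $Q$ is at most $a_\lambda(r)$ for every $y$. It is at least $2^{-d}a_\lambda(r)$ if $y\in Q$. The upper bound, the resolvent equation $u_1-u_\lambda=(\lambda-1)u_\lambda*u_1$, and dominated convergence give
\begin{align}\label{ratio}
a_\lambda(r)/a_1(r)\to1\quad\text{as }r\to0,\text{ for each }\lambda\ge1.
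\end{align}
The lower bound and the strong Markov property give
\begin{align*}
r^d/\lambda=\bE\int_0^\infty e^{-\lambda t}1_Q(X(t))\,\dd t\ge\bE[e^{-\lambda\tau_Q}]\,2^{-d}r^da_\lambda(r).
\end{align*}
By \eqref{cap},
\begin{align}\label{cube}
V_Q(t)\le Ct/a_{1/t}(r).
\end{align}

\emph{Step 2: a thin periodic set.} Choose $1=\lambda_0<\lambda_1<\cdots\to\infty$ so that $w(t)\ge4^it$ for $t\le1/\lambda_i$ and $i\ge1$. Set $w_1(t):=2^it$ for $1/\lambda_i<t\le1/\lambda_{i-1}$. Then $w_1=o(w)$.

Fix $\eps>0$. We construct decreasing periodic unions of cubes $E^i$, starting from $E^0=\R^d$. Let $\varphi_i$ be the multiple of $1_{E^i}$ with mean one. Given $E^{i-1}$, cut it into congruent cubic cells of small side $h$, where $h=\eta$ if $i=1$. Let $M_i$ be the number of cells per unit volume, so that $M_ih^d$ does not depend on $h$. For small $h$, we have $a_1(h)<\eps2^{-i}M_i$. Hence there is $r_i<h$ with
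\begin{align*}
a_1(r_i)=\eps2^{-i}M_i.
\end{align*}
Let $E^i$ be the union of the closed cubes of side $r_i$ concentric with the cells. We claim that if $h$ is small enough, then
\begin{align}\label{two}
a_{\lambda_i}(r_i)\ge\tfrac12a_1(r_i),\qquad u_1*\varphi_i\le u_1*\varphi_{i-1}+C\eps2^{-i},
\end{align}
where $C$ depends only on $d$.

The first inequality follows from \eqref{ratio}. For the second, note that $\varphi_i$ and $\varphi_{i-1}$ both give mass $1/M_i$ to each cell. Fix $y$, and let $h':=h\sqrt d$. A bounded number of cells lie within distance $2h'$ of $y$, and each contributes at most $a_1(r_i)/M_i=\eps2^{-i}$ to $u_1*\varphi_i(y)$. Regarding $u_1$ as a function of the radius, the other cells contribute at most
\begin{align*}
u_1*\varphi_{i-1}(y)+\|\varphi_{i-1}\|_\infty\int_{|x|>2h'}\big(u_1(|x|-h')-u_1(|x|)\big)\,\dd x.
\end{align*}
The last integral tends to zero with $h$, by polar coordinates and dominated convergence. This proves \eqref{two}.

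Let $E':=\bigcap_iE^i$. By \eqref{cube} and \eqref{two}, for $1/\lambda_i<t\le1/\lambda_{i-1}$,
\begin{align}\label{thinbound}
v_{E'}(t)\le v_{E^i}(t)\le CM_it/a_{\lambda_i}(r_i)\le C\eps^{-1}w_1(t).
\end{align}
Also, $u_1*\varphi_i\le1+C\eps$ for all $i$, so the strong Markov property gives $u_1*\varphi_i(z)\le(1+C\eps)\E_z[\exp(-\tau_{E^i})]$. Average over a period cell and let $i\to\infty$ using (F1). The average of $\E_z[\exp(-\tau_{E'})]$ is then at least $1/(1+C\eps)$. We can therefore fix $\eps$, independently of $\eta$, so that $v_{E'}(1)>1-e^{-\kappa}$.

\emph{Step 3: adjusting the rate.} Using \eqref{cube}, cut the period cell into closed cubes $Q$ so small that $\eta^{-d}V_Q(1)\le\eta$. Add the sets $E'\cap(Q+\eta\Z^d)$ one at a time. Each addition increases the value of $v$ at time one by at most $\eta$. We thus obtain a closed periodic set $E=E_\eta\subset E'$ with $|v_E(1)-(1-e^{-\kappa})|\le\eta$. By \eqref{thinbound}, $v_E\le Cw_1$ on $(0,1]$, uniformly in $\eta$.

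Put $H_\eta:=1-v_E$. On the torus of side $\eta$, the spectral gap of $X$ is $\Phi(4\pi^2/\eta^2)$. Hence the events of avoiding $E$ during $[0,t]$ and during $[t+h,t+h+s]$ have covariance at most $e^{-h\Phi(4\pi^2/\eta^2)}$ in absolute value. A visit during $[t,t+h]$ has probability $v_E(h)$. Therefore
\begin{align*}
|H_\eta(t+h+s)-H_\eta(t)H_\eta(s)|\le e^{-h\Phi(4\pi^2/\eta^2)}+Cw_1(h).
\end{align*}
By concavity of $v_E$, the functions $H_\eta$ are equicontinuous. Let $\eta\to0$ and then $h\to0$. Since $\Phi$ is unbounded, every limit point of $H_\eta$ is continuous and multiplicative, with value $e^{-\kappa}$ at $t=1$. So $v_E(t)\to1-e^{-\kappa t}$ uniformly on $[0,1]$. Both functions are at most $Cw_1=o(w)$, uniformly in $\eta$, and the lemma follows.
\end{proof}

The second lemma assembles periodic sets into one compact target. It holds for every process in section~\ref{sb}.

\begin{lemma}\label{glue}
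Let $Q_i$ be closed cubes with a common center $y_0$ and sides $s_i$ strictly decreasing to zero, with $Q_1\cap U_0=\varnothing$. Let $A_i$ be the closure of $Q_i\setminus Q_{i+1}$, and assume that $\theta_i:=s_i-s_{i+1}$ is nonincreasing. Let $E_i$ be closed and $\eta_i$-periodic, with $\eta_i/\theta_i\to0$. Suppose that $w>0$ satisfies:
\begin{itemize}
\item[(1)] $\sum_i|A_i|v_{E_i}(t)\sim w(t)$, and $v_{E_i}(t)=o(w(t))$ for each $i$;
\item[(2)] there are $r=r(t)$ and $I=I(t)$ with $t\Phi(r^{-2})\to0$, $r/\theta_I\to0$, and $s_I^d=o(w(t))$.
\end{itemize}
Then the compact set $U:=\{y_0\}\cup\bigcup_i(E_i\cap A_i)$ has $W(t)\sim J(y_0)w(t)$.
\end{lemma}

\begin{proof}
Let $A_i^+$ be the set of points within distance $r+\eta_i$ of $A_i$, in the maximum norm. Let $A_i^-$ be the set of points at distance more than $r+\eta_i$ from the complement of $A_i$. By \eqref{exit}, $\P(\sigma_r\le t)\to0$. By Proposition~\ref{concave}, the periodic function $z\mapsto\P_z(\tau_{E_i}\le t,\tau_{E_i}<\sigma_r)$ therefore has mean $(1-o(1))v_{E_i}(t)$, uniformly in $i$.

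A path started in a period cell that meets $A_i^-$ stays in $A_i$ before $\sigma_r$. A path that reaches $A_i$ before $\sigma_r$ starts in a period cell contained in $A_i^+$. Hence
\begin{align*}
(1-o(1))\sum_{i<I}|A_i^-|v_{E_i}(t)&\le\bP(\tau\le t,\tau<\sigma_r)\\
&\le(s_I+2r)^d+\sum_{i<I}|A_i^+|v_{E_i}(t).
\end{align*}
For $i<I$, we have $|A_i^\pm|/|A_i|=1+O(r/\theta_I+\eta_i/\theta_i)$ whenever this error is small. By (1), any fixed number of terms contributes $o(w)$. By (2), so do $(s_I+2r)^d$ and $\sum_{i\ge I}|A_i|$. Thus \eqref{local} gives $V\sim w$.

The same upper bound shows that $V_{E_i\cap A_i}=o(w)$ for each $i$. So $\bP(\tau\le t,X(\tau)\notin Q_i)=o(w(t))$ for each $i$, and continuity of $J$ at $y_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Assume (a), fix $y_0\notin U_0$, and let $w$ be as in (b). We construct a target with $W\sim J(y_0)w$. Applying this to $w/J(y_0)$ and using Theorem~\ref{key} proves (b), and $W(0)=0$ forces $|U|=0$.

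Let $\kappa(x):=\inf\{\kappa\ge0:\mathfrak m((\kappa,\infty))\le x\}$ for $x>0$, with $\mathfrak m$ as in \eqref{bern}. This function is finite and nonincreasing, and $\kappa(0+)=\infty$ by admissibility. For each $x_0>0$,
\begin{align}\label{rearr}
w(t)=\int_0^{x_0}(1-e^{-t\kappa(x)})\,\dd x+O(t).
\end{align}
Let $\ell(t):=w(t)/t$, which is nonincreasing and tends to infinity as $t\to0$. Choose $s_1$ small and define
\begin{align*}
\theta_i:=s_i\,\ell(s_i^d)^{-1/(2d)},\qquad s_{i+1}:=s_i-\theta_i.
\end{align*}
Then $s_i\downarrow0$, $s_{i+1}/s_i\to1$, and $\theta_i$ is decreasing. Let $E_i$ be given by Lemma~\ref{ice} with rate $\kappa(s_i^d)$ and period $\eta_i\le\theta_i/i$.

We check condition (1) of Lemma~\ref{glue}. Since $\sum|A_i|<\infty$, dominated convergence gives
\begin{align*}
\sum_i|A_i|v_{E_i}(t)=\sum_i(s_i^d-s_{i+1}^d)\big(1-e^{-t\kappa(s_i^d)}\big)+o(w(t)).
\end{align*}
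Given $\eps>0$, we have $\kappa((1+\eps)x)\le\kappa(s_i^d)\le\kappa(x)$ for $x\in(s_{i+1}^d,s_i^d]$ and large $i$. By \eqref{rearr}, the sum on the right lies between $w/(1+\eps)-O(t)$ and $w$. So (1) holds.

For (2), take $r^d=t\ell(t)^{1/8}$ and choose $I$ with $s_I^d\sim t\ell(t)^{3/4}=o(w(t))$. By (a), $t\Phi(r^{-2})\le Ct/r^d\to0$. Since $s_I^d\ge t$ for small $t$,
\begin{align*}
\theta_I^d\ge s_I^d\,\ell(t)^{-1/2}\sim t\ell(t)^{1/4},
\end{align*}
and so $r/\theta_I\to0$. Lemma~\ref{glue} gives the required target.

Now assume that (a) fails. If $\Phi$ is bounded, then every nonpolar target has $\rho>0$, so (b) fails. Otherwise $d=1$ and $\Phi(R^2)/R$ is unbounded as $R\to\infty$.

Let $U$ be compact and nonpolar, and put $h(z):=\P_z(\tau\le t)$. By \eqref{switch}, $\langle h,\PP_sh\rangle$ is the $\bP$-measure of the paths that visit $U$ during both $[0,t]$ and $[t+s,2t+s]$. In particular, $\|h\|_2^2=2V(t)-V(2t)$. For $s<t$, the difference $\|h\|_2^2-\langle h,\PP_sh\rangle$ is at most the measure of the paths that visit $U$ during $[t,2t]$ but not during $[t+s,2t]$. This measure is $V(t)-V(t-s)\le sV(t)/t$.

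On the other hand, $\|h\|_1=V(t)$, so Plancherel's theorem gives
\begin{align*}
\langle h,\PP_sh\rangle\le RV(t)^2/\pi+e^{-s\Phi(R^2)}\|h\|_2^2\quad\text{for each }R>0.
\end{align*}
Taking $s=1/\Phi(R^2)$, we obtain
\begin{align}\label{nash}
0\le2-\frac{V(2t)}{V(t)}\le RV(t)+\frac2{t\Phi(R^2)}.
\end{align}
(If $s\ge t$, then \eqref{nash} is trivial.)

Choose $R_i\to\infty$ so that $c_i:=i/\Phi(R_i^2)$ satisfies $i!\,R_ic_i\to0$ and $(i+1)!\,c_{i+1}\le\frac12i!\,c_i$. The function $w(t):=\sum_ii!\,c_i(1-e^{-t/c_i})$ is admissible with $w(0)=0$. For each fixed $z\ge1$, as $i\to\infty$,
\begin{align}\label{flat}
(1-e^{-1})\,i!\,c_i\le w(zc_i)\le(2+o(1))\,i!\,c_i.
\end{align}
Suppose a compact target has $f\sim w$. Then $V\asymp w$, so \eqref{nash} with $R=R_i$ and $t=zc_i$ gives $V(2zc_i)/V(zc_i)\to2$. Hence $V(2^nc_i)/V(c_i)\to2^n$ for every $n$. But \eqref{flat} bounds this limit by a constant independent of $n$, a contradiction.
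\end{proof}

\begin{proof}[Proof of Corollary~\ref{shapes}]
By Theorem~\ref{key}, any limit law is Weibull with shape $\gamma\in[1,2]$. A ball gives $\gamma=1$. If $\alpha\le d$, then Theorem~\ref{converse} applies. The choice $w(t)=t^{\gamma-1}$ gives each $\gamma\in(1,2)$, and $w(t)=t\ln(1+1/t)$ gives $\gamma=2$.

Suppose $d=1<\alpha$. Taking $A$ to be a point in \eqref{lower} and using \eqref{vpoint} gives $W(t)\ge ct^{1/\alpha}$. So $\gamma\le1+1/\alpha$, and a point attains this value.

It remains to attain $\gamma=1+1/(a\alpha)$ for each $a>1$. Choose $\zeta>1/(a-1)$, and apply Lemma~\ref{glue} with $s_i=s_1i^{-\zeta}$ and $E_i=s_i^a\Z$. Here $\theta_i\asymp s_i^{1+1/\zeta}$, so $\eta_i/\theta_i\to0$. By scaling, $v_{E_i}(t)=v_\Z(ts_i^{-a\alpha})$, and $v_\Z(t)\le\min\{1,Ct^{1/\alpha}\}$ by \eqref{vpoint}. Since $v_\Z$ is monotone and $s_{i+1}/s_i\to1$,
\begin{align*}
\sum_i|A_i|v_{E_i}(t)\sim\int_0^\infty v_\Z(ts^{-a\alpha})\,\dd s=c\,t^{1/(a\alpha)}=:w(t),
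\end{align*}
with $0<c<\infty$. Thus (1) holds. For (2), take $r=t^{1/\alpha-\eps}$ and choose $I$ with $\theta_I\asymp t^{1/\alpha-2\eps}$. Then $s_I\asymp\theta_I^{\zeta/(\zeta+1)}=o(w(t))$ for small $\eps>0$, because $\zeta/(\zeta+1)>1/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levy}]
Fix $0<\eps<\delta'<\delta_0/2$. Write $X=X(0)+Y+Z$, where $Z$ is the compound Poisson process of the jumps longer than $\eps$. Let $\Lambda$ be the rate of $Z$ and $M$ its number of jumps by time $t$. Let $\Omega_t:=\{\sup_{s\le t}|Y(s)|\le\delta'\}$.

The process $Y$ moves by more than $\eps$ within time $t$ with probability $O(t)$, and at the first such time it has moved by at most $2\eps$. Taking $\eps<\delta'/(2n+6)$ and iterating gives $\P(\Omega_t^c)=O(t^{n+2})$.

On $\Omega_t$, the target cannot be hit before the $n$th jump of $Z$. Set $J_n=0$ off $\mathcal O$. Conditioning on the time $s$ of the $n$th jump gives
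\begin{align}\label{njump}
\P(\tau\le t,M=n,\Omega_t)=e^{-\Lambda t}\int_0^t\frac{s^{n-1}}{(n-1)!}\,I(s,t)\,\dd s,
\end{align}
where, after the change of variables from the sum of the jumps and $X(0)$ to the position $z$ at time $s$,
\begin{align*}
I(s,t)=\int\E\big[J_n(z-Y(s));\ \tau^Y_{z,s}\le t-s,\ \Omega_t\big]\,\dd z.
\end{align*}
Here $\tau^Y_{z,s}$ is the FHT to $U$ of the path $z+Y(s+\cdot)-Y(s)$.

Since $X$ and $Y$ have the same increments for a positive time, $\P(\tau^Y_{z,0}\le t)\to1_{U^*}(z)$. Since translation is continuous in $L^1$, we get $I(s,t)\to\int_{U^*}J_n$ uniformly in $s\le t$. As $\P(M>n)=O(t^{n+1})$, this proves \eqref{fat}.

Now make the assumptions of \eqref{thin}. Let $W_n(t):=\bE[J_n(X(\tau));\tau\le t]$, and let $W_n^Y$ and $V^Y$ be the analogues of $W_n$ and $V$ for $Y$. Given $Z$, the path of $X$ on $[0,t]$ consists of $M+1$ translated pieces of $Y$. Under $\bP$, each piece hits $U$ with measure at most $V^Y(t)$. Since $\E[M+1;M\ge1]=O(t)$,
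\begin{align}\label{compare}
V(t)=(1+O(t))V^Y(t),\qquad W_n(s)=W_n^Y(s)+O(tV(t))\quad\text{for }s\le t.
\end{align}
Under the initial law $\mu_0$, each piece after the first starts from a uniformly bounded density. The first piece misses $U$ on $\Omega_t$. Hence
\begin{align*}
\P(\tau\le t,M>n,\Omega_t)\le C\,\E[M;M>n]\,V^Y(t)=O(t^{n+1}V(t)).
\end{align*}
Concavity gives $V(t)\ge ct$, so $\P(\Omega_t^c)=o(t^nV(t))$.

It remains to estimate $I(s,t)$. Let $\omega$ be the modulus of continuity of $J_n$ on the closed $\delta_0/2$-neighborhood of $U$. On $\Omega_t$, the hitting point is within $\delta'$ of $z-Y(s)$. Replacing $J_n(z-Y(s))$ by the value of $J_n$ at the hitting point therefore changes $I(s,t)$ by at most $\omega(\delta')V^Y(t)$.

The supremum of $|Y|$ over $[0,1]$ has all moments, because $Y$ has bounded jumps. Since $U$ is bounded, removing the restriction to $\Omega_t$ then changes the result by at most
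\begin{align*}
C\,\E\big[(1+\sup_{s\le t}|Y(s)|)^d;\Omega_t^c\big]\le C\,\P(\Omega_t^c)^{1/2}=o(V(t)).
\end{align*}
By \eqref{compare}, $|I(s,t)-W_n(t-s)|\le(\omega(\delta')+o(1))V(t)$ uniformly in $s\le t$. Insert this in \eqref{njump}, and note that
\begin{align*}
G_n(t)=\int_0^t\frac{s^{n-1}}{(n-1)!}W_n(t-s)\,\dd s.
\end{align*}
Letting $t\to0$ and then $\delta'\to0$ proves \eqref{thin}.

If $J_n>0$ on $\overline U$, then $W_n\asymp V$. Since $W_n$ is nondecreasing and concave, $G_n(t)\asymp t^nV(t)$, the ratio $G_n(t)/t^n$ is nondecreasing, and $G_n(t)/t^{n+1}$ is nonincreasing. The remaining claims follow from Proposition~\ref{extreme}.
\end{proof}

\end{document}
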